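\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{mainprop}{Main Proposition}

\newcommand{\F}{\mathbf F}
\newcommand{\Pone}{{\mathbf P^1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\com}{\mathbb C}
\newcommand{\oh}{\mathcal O}
\newcommand{\bd}{\mathbf d}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bel}{{\mathbf e_l}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\e}{\tilde e}
\newcommand{\M}{\overline M}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rrarr}{\twoheadrightarrow}

\begin{document}
\title[Quantum cohomology of flag manifolds]
{Quantum Cohomology of Flag Manifolds via Rank One Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of two known theorems on the small quantum
cohomology of a partial flag manifold: the presentation by generators and
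relations, and the quantum Giambelli formula. Both are proved over $\Z$, for
all partial flag manifolds at once. The geometry consists of one vanishing
lemma and the count of one line in a Grassmannian.

For Grassmannians the presentation is due to Witten \cite{w} and Siebert and
Tian \cite{st}, for complete flags to Givental and Kim \cite{gk} and
Ciocan-Fontanine \cite{cf1}, and in general to Astashkevich and Sadov
\cite{as} and Kim \cite{k1}\cite{k2}. The quantum Giambelli formula was
obtained in these three cases by Bertram \cite{b}, by Fomin, Gelfand, and
Postnikov \cite{fgp}, and by Ciocan-Fontanine \cite{cf2}. Chen \cite{c} proved
the two theorems together, using Fulton's universal Schubert polynomials
\cite{fu}. The arguments of \cite{cf2} and \cite{c} rest on moving lemmas for
hyperquot schemes and on an analysis of their boundary.

The simplest earlier proof that we know is Buch's \cite{bu2}, which replaces
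hyperquot schemes by the kernel and span of a curve. It derives both theorems
from the quantum Pieri formula. That formula is proved in
\cite[\S\S4--6]{bu2}, through the combinatorics of the classical Pieri rule
and an explicit construction of the curves which meet one special and two
arbitrary Schubert varieties. Other routes to these theorems and their
generalizations use the equivariant quantum Chevalley formula \cite{lash},
Kato's results on quantum $K$-theory \cite{ahmox}, or the abelian/nonabelian
correspondence \cite{ck}.

Our proof needs no Pieri or Chevalley formula, no Quot scheme, and no
equivariant theory. The idea is as follows. A map from $\Pone$ to a flag
manifold is a chain of surjections of vector bundles. If the map is subject to
few enough special Schubert conditions, then one can add a homomorphism of
rank one to a single arrow of the chain, and preserve both these conditions
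and the value of the map at $\infty$. The map then moves in a family. Since a
Gromov-Witten number counts a finite set of maps, that set must be empty.
This disposes of every quantum correction that we meet, except the one which
appears in the relations.

Sections \ref{classical}, \ref{qmult}, and \ref{qsp} contain the definitions
and the standard facts that we assume. In section \ref{results} we deduce the
two theorems from a Main Proposition. Section \ref{main} reduces the Main
Proposition to the vanishing lemma, and section \ref{proof} proves the lemma.

{\em Sources.} The two identities of the Main Proposition are due to
Ciocan-Fontanine \cite[Theorem 3.14, Corollary 3.7]{cf2}, and the passage from
them to the theorems follows \cite[\S\S3.3--3.4]{bu2} and \cite{st}. Standard
monomials were brought into the subject in \cite{fgp}. Bertram \cite{b}
showed that an invariant vanishes by moving its solutions, in his case by
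reparametrization. The constant linear forms in section \ref{proof} are a dual
version of Buch's kernel \cite{bu1}, and the line count is the familiar one
behind the presentation for Grassmannians. What is new, to our knowledge, is
the perturbation argument for Lemma \ref{vanish} and the direct derivation of
both identities from that lemma.

\section{Classical cohomology of partial flag manifolds}
\label{classical}

Fix integers $0=n_0<n_1<\cdots<n_m<n_{m+1}=n$. Put $N=\{n_1,\ldots,n_m\}$,
$r_l=n_l-n_{l-1}$, and $V=\com^n$. Let $\F$ be the manifold of flags of
quotients of $V$ with these ranks. It carries tautological bundles
$$V\otimes\oh_\F=Q_{m+1}\rrarr Q_m\rrarr\cdots\rrarr Q_1\rrarr Q_0=0,
\qquad \operatorname{rank}Q_l=n_l.$$
The bundle $K_l=\ker(Q_l\to Q_{l-1})$ has rank $r_l$. Cohomology has integer
coefficients and is graded by complex codimension. We write $c(E)$ for the
total Chern class of $E$.

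Let $S^{(N)}$ be the set of $w\in S_n$ whose descents lie in $N$. Given a
complete flag $V_1\subset\cdots\subset V_n=V$ and $w\in S^{(N)}$, the
{\it Schubert variety} $\Omega_w\subset\F$ is the locus where
$$\operatorname{rank}(V_p\to Q_l)\leq\#\{i\leq n_l:w(i)\leq p\}
\quad\mbox{for all }p,l.$$

Take variables $\sigma_i^l$ of degree $i$, for $1\leq l\leq m+1$ and
$1\leq i\leq r_l$, and set $\sigma^l=1+\sigma^l_1+\cdots+\sigma^l_{r_l}$. Let
$e_k(p)$ be the $k$th elementary symmetric polynomial in $x_1,\ldots,x_p$,
with $e_0(p)=1$ and $e_k(p)=0$ unless $0\leq k\leq p$. Let $\fS_w(x)$ be the
Schubert polynomial of Lascoux and Sch\"utzenberger \cite{ls}. We assume the
following classical facts; see \cite[\S1]{cf2} for the first three and
\cite[\S3]{fgp} for the last.

\begin{enumerate}
\item[(C1)] (Borel) The map $\sigma_i^l\mapsto c_i(K_l)$ identifies $H^*(\F)$
with the quotient of $\Z[\sigma]$ by the components of positive degree of
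$\sigma^1\sigma^2\cdots\sigma^{m+1}$.

\item[(C2)] The classes $\sigma_w=[\Omega_w]$, $w\in S^{(N)}$, are a basis of
$H^*(\F)$. For such $w$, the polynomial $\fS_w(x)$ is symmetric in $x_i$ and
$x_{i+1}$ whenever $i\notin N$. It evaluates to $\sigma_w$ when
$x_{n_{l-1}+1},\ldots,x_{n_l}$ are taken to be the Chern roots of $K_l$.

\item[(C3)] Let $1\leq l\leq m$ and $1\leq k\leq n_l$, and let $U\subset V$
have dimension $n_l-k+1$. The locus $Z_l(U)$ where $U\to Q_l$ is not injective
is a Schubert variety of codimension $k$, with class $c_k(Q_l)$.

\item[(C4)] For each $w\in S_n$ there are unique integers $a_\bk$, indexed by
sequences $\bk=(k_1,\ldots,k_{n-1})$ with $0\leq k_p\leq p$ and with
$\sum k_p$ equal to the length of $w$, such that
$$\fS_w(x)=\sum_\bk a_\bk\,e_{k_1}(1)\,e_{k_2}(2)\cdots e_{k_{n-1}}(n-1).$$
\end{enumerate}

We call the class $c_k(Q_l)$ in (C3) a {\it special class of level $l$}. A
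product of special classes is a {\it standard monomial} if it has at most
$r_{l+1}$ factors of level $l$, for every $l$.

For $1\leq p\leq n-1$, define $\bar p\in\{0,\ldots,m\}$ by
$n_{\bar p}\leq p<n_{\bar p+1}$. Exactly $r_{l+1}$ values of $p$ have
$\bar p=l$ when $l\geq1$. Hence the next lemma writes $\sigma_w$ as a
combination of standard monomials, once we drop the factors equal to $1$ and
the terms with a factor equal to $0$. The lemma is known (cf.\ \cite{fu}), and
we include a proof for completeness.

\begin{lem}
\label{standard}
For $w\in S^{(N)}$, with $a_\bk$ as in {\rm(C4)},
$$\sigma_w=\sum_\bk a_\bk\prod_{p=1}^{n-1}c_{k_p}(Q_{\bar p})
\quad\mbox{in }H^*(\F).$$
\end{lem}

\begin{proof}
Suppose that $\fS_w=\sum a_\bk\prod_p e_{k_p}(i_p)$, and that some
$i\in\{1,\ldots,n-1\}\smallsetminus N$ occurs exactly once among the $i_p$.
Substituting $e_k(i)=e_k(i-1)+x_ie_{k-1}(i-1)$ in that factor gives
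$\fS_w=A+x_iB$, with $A$ and $B$ symmetric in $x_i$ and $x_{i+1}$. Since
$\fS_w$ has the same symmetry, $B=0$. So the formula remains true when $i$ is
lowered to $i-1$.

Start from $i_p=p$. For $p=1,2,\ldots$ in turn, lower $i_p$ to $n_{\bar p}$
one step at a time. Each step is allowed, because $n_{\bar p}<i_p\leq p$,
the earlier indices are at most $n_{\bar p}$, and the later ones exceed $p$.
Now apply (C2).
\end{proof}

\section{Quantum multiplication}
\label{qmult}

A map $f$ from a curve to $\F$ has {\it multidegree} $\bd=(d_1,\ldots,d_m)$ if
$\deg f^*Q_l=d_l$. We put $d_0=d_{m+1}=0$. As $\det Q_l$ is pulled back from
an ample bundle on a Grassmannian, $d_l\geq0$, and on a connected curve $d_l=0$
means that $f^*Q_l$ is a constant quotient of $V$.

Let $\M_\bd=\M_{0,3}(\F,\bd)$ be the space of three-pointed stable maps of
genus zero. Its dimension is $\dim\F+\sum d_l(r_l+r_{l+1})$. The
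{\it Gromov-Witten numbers} are
$$\langle\alpha,\beta,\gamma\rangle_\bd=
\int_{\M_\bd}\ev_1^*\alpha\cdot\ev_2^*\beta\cdot\ev_3^*\gamma,$$
where $\alpha,\beta,\gamma\in H^*(\F)$ need not be homogeneous. Give $q_l$ the
degree $r_l+r_{l+1}$ and write $\bq^\bd=\prod q_l^{d_l}$. The quantum product
on $QH^*(\F)=H^*(\F)\otimes\Z[q_1,\ldots,q_m]$ is the $\Z[q]$-bilinear product
determined by
$$\int_\F(\alpha*\beta)\cdot\gamma=
\sum_\bd\bq^\bd\langle\alpha,\beta,\gamma\rangle_\bd
\quad\mbox{for all }\gamma.$$
Products of classes written without $*$ are cup products. We use two
foundational facts, valid for every homogeneous space $G/P$.

\begin{enumerate}
\item[(Q1)] \cite[\S10]{fp} The product $*$ makes $QH^*(\F)$ a commutative,
associative, graded $\Z[q]$-algebra with unit $1$. Modulo the $q_l$ it is the
cup product.

\item[(Q2)] \cite[Lemma 14]{fp} Let $\Gamma_1,\Gamma_2,\Gamma_3$ be general
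translates of subvarieties of $\F$ of pure dimension, whose codimensions add up
to $\dim\M_\bd$. Then the set of maps $f:\Pone\to\F$ of multidegree $\bd$ with
$f(0)\in\Gamma_1$, $f(1)\in\Gamma_2$, and $f(\infty)\in\Gamma_3$ is finite, of
cardinality $\langle[\Gamma_1],[\Gamma_2],[\Gamma_3]\rangle_\bd$.
\end{enumerate}

\section{Quantum Schubert polynomials}
\label{qsp}

Define $\e^q(l)\in\Z[\sigma,q]$ by $\e^q(0)=1$, $\e^q(1)=\sigma^1$, and
\begin{equation}
\label{recursion}
\e^q(l+1)=\e^q(l)\,\sigma^{l+1}-(-1)^{r_{l+1}}q_l\,\e^q(l-1),
\qquad 1\leq l\leq m.
\end{equation}
The {\it quantum elementary polynomial} $\e^q_k(l)$ is the component of degree
$k$ of $\e^q(l)$. For $w\in S^{(N)}$, the {\it quantum Schubert polynomial} is
$$\fS^{(N)}_w(\sigma,q)=\sum_\bk a_\bk\prod_{p=1}^{n-1}\e^q_{k_p}(\bar p),$$
with $a_\bk$ as in (C4). These are the polynomials of \cite{cf2} and \cite{c}.
For complete flags we have $\bar p=p$ and $\sigma^l=1+x_l$, and
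(\ref{recursion}) becomes
$$\e^q_k(l+1)=\e^q_k(l)+x_{l+1}\e^q_{k-1}(l)+q_l\e^q_{k-2}(l-1).$$
In this case we recover the polynomials $\fS_w(x,q)$ of \cite{fgp}.

\section{The results}
\label{results}

We first state the Main Proposition and draw the two theorems from it.

\begin{mainprop}
The following hold in $QH^*(\F)$.
\begin{enumerate}
\item If $\alpha_1,\ldots,\alpha_s$ are the factors of a standard monomial,
then
$$\alpha_1*\cdots*\alpha_s=\alpha_1\cdots\alpha_s.$$
\item For $1\leq l\leq m$,
$$c(Q_l)*c(K_{l+1})=c(Q_{l+1})+(-1)^{r_{l+1}}q_l\,c(Q_{l-1}).$$
\end{enumerate}
\end{mainprop}

Let $\phi:\Z[\sigma,q]\to QH^*(\F)$ be the homomorphism of graded
$\Z[q]$-algebras with $\phi(\sigma_i^l)=c_i(K_l)$. Part 2 says that the
classes $c(Q_l)$ obey the recursion (\ref{recursion}). Since $Q_0=0$ and
$Q_1=K_1$, it follows that
\begin{equation}
\label{special}
\phi(\e^q_k(l))=c_k(Q_l)\quad\mbox{for all $k$ and }0\leq l\leq m+1.
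\end{equation}

\begin{thm}[Quantum Giambelli formula]
\label{giambelli}
For every $w\in S^{(N)}$,
$$\phi\big(\fS_w^{(N)}(\sigma,q)\big)=\sigma_w.$$
\end{thm}

\begin{proof}
By (\ref{special}), the left side is the sum in Lemma \ref{standard} with its
products taken in $QH^*(\F)$. By part 1 of the Main Proposition, these agree
with the cup products.
\end{proof}

\begin{thm}[Presentation]
\label{presentation}
The map $\phi$ induces an isomorphism
$$\Z[\sigma,q]/\big(\e^q_1(m+1),\ldots,\e^q_n(m+1)\big)\cong QH^*(\F).$$
\end{thm}

\begin{proof}
Call the ring on the left $R$. Since $Q_{m+1}$ is trivial, (\ref{special})
shows that $\phi$ factors through $R$. Modulo the $q_l$, the induced map is the
isomorphism (C1). So the homogeneous elements $\fS_w^{(N)}(\sigma,q)$ span
$R/(q)$ over $\Z$. As the $q_l$ have positive degree, induction on degree
shows that these elements span $R$ over $\Z[q]$. By Theorem \ref{giambelli},
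$\phi$ carries this spanning family to a $\Z[q]$-basis, and hence is an
isomorphism.
\end{proof}

\section{Main Proposition}
\label{main}

A {\it run} of $\bd$ is an interval $[a,b]$, with $1\leq a\leq b\leq m$, such
that $d_a,\ldots,d_b$ are positive and $d_{a-1}=d_{b+1}=0$. Every
$\bd\neq0$ has a run. Both parts of the Main Proposition come from the
following lemma, whose proof is deferred to section \ref{proof}.

\begin{lem}
\label{vanish}
Let $\alpha$ and $\beta$ be cup products, possibly empty, of special classes.
Suppose that $\bd$ has a run $[a,b]$ such that $\alpha$ and $\beta$ together
have at most $n_{b+1}-n_a$ factors with level in $[a,b]$. Then
$\langle\alpha,\beta,\gamma\rangle_\bd=0$ for all $\gamma$.
\end{lem}

\subsection{Proof of part 1}
A standard monomial has at most $r_{a+1}+\cdots+r_{b+1}=n_{b+1}-n_a$ factors
with level in $[a,b]$. So Lemma \ref{vanish} applies to
$\alpha=\alpha_1\cdots\alpha_{s-1}$ and $\beta=\alpha_s$ for every $\bd\neq0$.
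Thus $(\alpha_1\cdots\alpha_{s-1})*\alpha_s=\alpha_1\cdots\alpha_s$, and we
conclude by induction on $s$. \qed

\subsection{Proof of part 2}
Put $r=r_{l+1}$. The term $\bd=0$ of the product is
$c(Q_l)c(K_{l+1})=c(Q_{l+1})$. We must compute
$$I_\bd=\langle c(Q_l),c(K_{l+1}),\gamma\rangle_\bd\quad\mbox{for }\bd\neq0.$$

The bundle $K_{l+1}$ has rank $r$, and $c(K_{l+1})=c(Q_{l+1})/c(Q_l)$. So
$c(K_{l+1})$ is a combination of products of at most $r$ special classes, of
which at most one has level different from $l$. A term of $c(Q_l)$ adds at
most one factor, of level $l$. Let $[a,b]$ be a run of $\bd$ other than
$[l,l]$. If it does not contain $l$, then at most one factor has level in
$[a,b]$, and $1\leq n_{b+1}-n_a$. If it contains $l$, then at most $r+1$
factors do, and $r+1\leq n_{b+1}-n_a$. In both cases $I_\bd=0$ by Lemma
\ref{vanish}.

There remains $\bd=\delta\bel$, where $\delta\geq1$ and $\bel$ is the $l$th
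unit vector. Let $\rho$ be the projection of $\F$ which forgets $Q_l$. A stable
map of multidegree $\delta\bel$ has its image in a fiber of $\rho$, so
$\rho\circ\ev_1=\rho\circ\ev_3$, and therefore
$\ev_1^*c(Q_{l-1})=\ev_3^*c(Q_{l-1})$. From $c(Q_l)=c(K_l)c(Q_{l-1})$ we get
$$I_\bd=\langle c(K_l),\,c(K_{l+1}),\,c(Q_{l-1})\gamma\rangle_\bd.$$
The three entries have degrees at most $r_l$, $r$, and $\dim\F$, while
$\dim\M_\bd=\dim\F+\delta(r_l+r)$. Hence $I_\bd=0$ for $\delta\geq2$, and
$$I_\bel=\nu\int_\F c(Q_{l-1})\gamma,\qquad\mbox{where }
\nu=\langle c_{r_l}(K_l),c_r(K_{l+1}),[\mathrm{pt}]\rangle_\bel.$$

It remains to show that $\nu=(-1)^r$. This number is an integral over
$\ev_3^{-1}(y)$, for a general point $y\in\F$. All these stable maps lie in
the fiber $Y$ of $\rho$ through $y$, so $\nu$ is the corresponding
Gromov-Witten number of $Y$ in degree one. Now $Y$ is the Grassmannian of
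$r$-dimensional subspaces $P$ of $W=\ker(Q_{l+1}\to Q_{l-1})_y$, with
tautological subbundle $K_{l+1}$ and quotient bundle $K_l$. On $Y$,
$$c_{r_l}(K_l)=[\{P:v\in P\}],\qquad
(-1)^rc_r(K_{l+1})=[\{P:P\subset H\}],$$
for a nonzero vector $v$ and a hyperplane $H$ of $W$. Choose $v$, $H$, and a
point $P_0\in Y$ in general position. A line in $Y$ is a pencil
$\{A\subset P\subset B\}$ with $\dim A=r-1$ and $\dim B=r+1$. It passes through
$P_0$ and meets both loci exactly when $A=P_0\cap H$ and $B=P_0+\com v$. The
points of intersection $A+\com v$, $B\cap H$, and $P_0$ are distinct, so there
is exactly one parametrization sending $0,1,\infty$ to them. By (Q2) for $Y$,
$(-1)^r\nu=1$. \qed

\section{Proof of Lemma \ref{vanish}}
\label{proof}

We may assume that $\gamma$ is a Schubert class and that the degrees of
$\alpha$, $\beta$, and $\gamma$ add up to $\dim\M_\bd$. By Kleiman's theorem
\cite{kl}, general translates of subvarieties of $\F$ meet properly and
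generically transversally. So by (C3), each of $\alpha$ and $\beta$ is the
class of an intersection of loci $Z_l(U)$, one for each factor. Any translate
of such an intersection has the same form. By (Q2), then,
$\langle\alpha,\beta,\gamma\rangle_\bd$ is the cardinality of a {\it finite}
set $\Sigma$, which consists of all maps $f:\Pone\to\F$ of multidegree $\bd$
with
$$f(t_j)\in Z_{l_j}(U_j)\ \mbox{ for all }j,\qquad f(\infty)\in\Gamma.$$
Here $j$ ranges over the factors of $\alpha$ and $\beta$, $l_j$ is the level of
the $j$th factor, $t_j\in\{0,1\}$, and $\Gamma$ is a Schubert variety. We
suppose that $f\in\Sigma$, and construct infinitely many other elements of
$\Sigma$.

The map $f$ is a chain of surjections of vector bundles on $\Pone$,
$$V\otimes\oh=E_{m+1}\rrarr E_m\rrarr\cdots\rrarr E_1\rrarr E_0=0,$$
where $E_l=f^*Q_l$ has rank $n_l$ and degree $d_l$. The quotients $E_{a-1}$ and
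$E_{b+1}$ are constant. For each $j$, choose a nonzero $u_j\in U_j$ whose image
in $E_{l_j}$ vanishes at $t_j$.

\subsection{Construction of $f_\epsilon$}
Let $\Lambda\subset V^*$ be the space of linear forms which factor through the
constant quotient $E_{b+1}$ and vanish on every $u_j$ with $l_j\in[a,b]$. By
hypothesis,
$$\dim\Lambda\geq n_{b+1}-(n_{b+1}-n_a)=n_a.$$
Some $\lambda\in\Lambda$ does not factor through $E_a$. For otherwise the
subbundle $\Lambda\otimes\oh$ of $V^*\otimes\oh$ would lie in $E_a^*$. It would
then equal $E_a^*$, which has rank $n_a$, contradicting $d_a>0$. Fix such a
$\lambda$, and let $h\in[a,b]$ be the index for which $\lambda$ factors through
$E_{h+1}$ but not through $E_h$. We regard $\lambda$ also as a map
$E_{h+1}\to\oh$.

By Riemann-Roch, $\chi(E_h(-1))=d_h>0$. So $E_h$ has a nonzero section $\xi$
with $\xi(\infty)=0$. For $\epsilon\in\com$, replace the arrow
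$\pi:E_{h+1}\to E_h$ of the chain by
$$\pi_\epsilon=\pi+\epsilon\,\xi\otimes\lambda,$$
and keep all the other arrows. Since $\Pone$ is complete, $\pi_\epsilon$ is
surjective for all $\epsilon$ in a Zariski open neighborhood $T$ of $0$ in
$\com$. For $\epsilon\in T$ the new chain defines a map
$f_\epsilon:\Pone\to\F$, and $f_0=f$.

\subsection{The maps $f_\epsilon$ lie in $\Sigma$}
The bundles have not changed, so $f_\epsilon$ has multidegree $\bd$. Since
$\xi(\infty)=0$, we have $f_\epsilon(\infty)=f(\infty)\in\Gamma$. To see that
$f_\epsilon(t_j)\in Z_{l_j}(U_j)$, we check that the image of $u_j$ in
$E_{l_j}$ has not changed. This is clear if $l_j>h$. If $l_j\leq h$, the image
changes by $\epsilon\lambda(u_j)\xi_{l_j}$, where $\xi_l$ denotes the image of
$\xi$ in $E_l$. There are two cases.
\begin{enumerate}
\item If $a\leq l_j\leq h$, then $\lambda(u_j)=0$ because $\lambda\in\Lambda$.
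\item If $l_j<a$, then $\xi_{l_j}$ is the image of $\xi_{a-1}$. The latter is a
section of a trivial bundle which vanishes at $\infty$, so it is zero.
\end{enumerate}

\subsection{The family is not constant}
Since $\lambda$ does not factor through $E_h$, it is not identically zero on
the bundle $\ker\pi$. For a general $t\in\Pone$, therefore, $\xi(t)\neq0$, and
there is a $v\in V$ with $\lambda(v)=1$ whose image in $E_h$ vanishes at $t$.
In the new chain, the image of $v$ in $E_h$ takes the value $\epsilon\xi(t)$ at
$t$. So $f_\epsilon(t)\neq f(t)$ for $\epsilon\neq0$. The morphism
$\epsilon\mapsto f_\epsilon(t)$ on the irreducible curve $T$ is thus not
constant, and takes infinitely many values.

This contradicts the finiteness of $\Sigma$. Hence $\Sigma$ is empty and
$\langle\alpha,\beta,\gamma\rangle_\bd=0$. Lemma \ref{vanish} follows, and with
it the Main Proposition and Theorems \ref{giambelli} and
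\ref{presentation}. \qed

\end{document}
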